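\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cB}{\overline{\mathbb B}}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\vol}{\mathrm{vol}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An entropy proof of quantitative stratification]
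{An entropy proof of the quantitative stratification theorem for stationary $J$-holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20, 53C43, 28A75, 94A17}
\keywords{$J$-holomorphic map, Quantitative stratification, Packing estimate, Entropy, Rectifiable set}

\begin{abstract}
We give a short, self-contained proof of the theorem of Guo--Liu--Wang [arXiv 2026] on the volume and the rectifiability of the strata of stationary $J$-holomorphic maps. Their proof follows Naber--Valtorta [Ann. Math. 2017] and rests on two Reifenberg theorems and an iterated covering argument. We use neither. The sharp packing estimate is obtained in one step, by differentiating the entropy of a finite sum of Gaussians along the heat flow. Rectifiability follows by applying the same estimate to the linear images of a stratum. The argument also reproves the stratification theorem of Naber--Valtorta for stationary harmonic maps between closed manifolds.
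\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The pseudoholomorphic curves of Gromov \cite{Gromov} are smooth as soon as their energy is finite. On domains of higher dimension the same equation has singular solutions, such as the projection $\mathbb C^m\setminus\{0\}\to\mathbb{CP}^{m-1}$. Wang \cite{Wang} developed a partial regularity and blow-up theory for them, parallel to that of harmonic maps.

Throughout, $(M,g,j)$ and $(N,h,J)$ are closed connected almost Hermitian manifolds, $n=2m$ is the real dimension of $M$, and $N$ is isometrically embedded in a Euclidean space. As in \cite[Section 3.1]{GLW}, the unit of length is chosen so that the injectivity radius of $M$ exceeds $10$. We write $H^1_\Lambda(M,N)$ for the set of $u\in H^1(M,N)$ whose energy $\int_M|du|^2\,d\vol_g$ is at most $\Lambda$.

\begin{definition}
A map $u\in H^1(M,N)$ is \emph{stationary $J$-holomorphic} if $du\circ j=J(u)\circ du$ almost everywhere and, for the flow $F_t$ of any smooth vector field on $M$, the energy of $u\circ F_t$ has derivative zero at $t=0$.
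\end{definition}

Put $u_{x,s}(y)=u(\exp_x(sy))$ for $y\in T_xM$. A \emph{tangent map} of $u$ at $x$ is a weak $H^1_{\rm loc}$ limit of $u_{x,s_i}$ with $s_i\to0$. A measurable map $K$ from a vector space to $N$ is \emph{$k$-symmetric} with respect to a $k$-dimensional subspace $V$ if $K(\lambda\,\cdot\,+b)=K$ almost everywhere, for all $\lambda>0$ and $b\in V$. The strata of $u$ are
\[
S^k(u)=\big\{x\in M:\ u\text{ has no $(k+1)$-symmetric tangent map at }x\big\}.
\]

For harmonic maps, Cheeger--Naber \cite{CN} defined quantitative versions of these sets and estimated their volume with an arbitrarily small loss in the exponent. Naber--Valtorta \cite{NV17} removed the loss and proved rectifiability. Recently Guo--Liu--Wang \cite{GLW} carried this theory over to stationary $J$-holomorphic maps, and showed that each odd stratum reduces to the even one below it. For projective targets, Caniato \cite{Caniato} has since studied the rectifiability of the whole singular set, by means of the regularity theory of semicalibrated currents.

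The proof in \cite{GLW}, like that in \cite{NV17}, has three layers. First, cone splitting and the $L^2$ approximation theorem are derived, using unique continuation and defect measures. Second, the discrete and the rectifiable Reifenberg theorems are invoked; their proofs construct approximating manifolds scale by scale. Third, covering lemmas are iterated, with an induction on the energy. This scheme has been streamlined several times. The covering argument was shortened in \cite{NV18}. Mi\'skiewicz \cite{Mis} and Edelen--Naber--Valtorta \cite{ENV} removed the smallness assumption from the discrete Reifenberg theorem, and the theorem of Azzam--Tolsa \cite{AT} can replace the rectifiable one. To our knowledge, however, every proof of sharp estimates of this type, including recent ones such as \cite{HXZ}, depends on one of these multiscale constructions.

\medskip
\noindent\textbf{Question.}
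\emph{Can the sharp volume estimates and the rectifiability be deduced directly from the monotonicity formula, without approximating manifolds and without an induction on scales or on the energy?}

\subsection{Main results}

We show that they can. The quantitative strata are defined as follows.

\begin{definition}\label{def:strata}
The map $u$ is \emph{$(k,\e)$-symmetric on $B_s(x)$} if there is a $k$-symmetric map $K:T_xM\to N$ such that the mean of $|u_{x,s}-K|^2$ over the unit ball of $T_xM$ is at most $\e$. For $0<r<1$, let $S^k_{\e,r}(u)$ be the set of $x\in M$ such that $u$ is $(k+1,\e)$-symmetric on none of the balls $B_s(x)$, $r\le s<1$. Let $S^k_\e(u)=\bigcap_{0<r<1}S^k_{\e,r}(u)$.
\end{definition}

Using the intrinsic distance of $N$, or averaging with respect to $\vol_g$, changes $\e$ by a bounded factor and does not affect the theorem below. We denote the open $r$-neighborhood of a set by $T_r(\cdot)$. Our aim is a new proof of the main theorem of \cite{GLW}.

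\begin{theorem}[{\cite[Theorem 1.3]{GLW}}]\label{thm:main}
Let $u\in H^1_\Lambda(M,N)$ be stationary $J$-holomorphic, let $0\le k\le 2m-1$ and $\e>0$, and put $d_k=2\lfloor k/2\rfloor$. There are $C_\e,\delta_\e>0$, depending only on $\e$, $\Lambda$ and the two almost Hermitian manifolds, with the following properties.
\begin{enumerate}
\item[\rm(i)] For all $0<r<1$,
\[
\vol_g\big(T_r(S^k_\e(u))\big)\le\vol_g\big(T_r(S^k_{\e,r}(u))\big)\le C_\e\, r^{2m-d_k}.
\]
If $k$ is odd, then $S^k_{\e,r}(u)\subset S^{k-1}_{\delta_\e,r}(u)$ for all $0<r<1$.
\item[\rm(ii)] Both $S^k_\e(u)$ and $S^k(u)$ are countably $d_k$-rectifiable, and
\[
\HH^{d_k}\big(S^k_\e(u)\cap B_\rho(x)\big)\le C_\e\,\rho^{d_k}\qquad\text{for all }x\in M,\ \rho>0.
\]
Furthermore $S^k(u)=S^{d_k}(u)$. At $\HH^{d_k}$-almost every point $x$ of this set there is exactly one $d_k$-plane $V_x\subset T_xM$ with respect to which all tangent maps of $u$ at $x$ are $d_k$-symmetric, and $V_x$ is $j_x$-invariant.
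\end{enumerate}
\end{theorem}

The proof has three ingredients.

\emph{Flatness.} The integral of $|Du(z)(z-a)|^2$ over a fixed ball is a quadratic polynomial in $a$. If the ball is centered on the $k$-th stratum, this polynomial is coercive in $n-k$ directions. So there is a $k$-plane whose squared distance to every point $a$ is bounded by the radial energy about $a$ (Proposition \ref{prop:flat}). By monotonicity, this bound is integrable over the scales.

\emph{Packing.} Given disjoint balls with radii $r_i$ centered on the stratum, choose a center at random, with probability proportional to $r_i^k$, and observe it with Gaussian noise of size $s$. The entropy of the choice is at most the integral, in $ds/s$, of the expectation of $\tr(2\Sigma-\Sigma^2)$, where $s^2\Sigma$ is the conditional covariance of the center. Since $2\lambda-\lambda^2\le1$, the $k$ largest eigenvalues contribute at most $k$, \emph{with no error term}. Flatness controls the others. The outcome is $\sum r_i^k\le C$ (Theorem \ref{thm:packing}). No smallness is required, which is why no covering argument appears.

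\emph{Rectifiability.} At small scales the packing constant depends only on $n$, and this remains true after any linear change of variables. Hence the upper and lower densities of the stratum, measured with an arbitrary ellipsoid, are comparable with a constant independent of the ellipsoid. Very thin ellipsoids then prevent the approximating planes from turning (Theorem \ref{thm:rect}).

\smallskip
Several ideas are borrowed. The passage from odd to even strata (Lemma \ref{lem:improve}) is due to \cite{GLW}. Lemma \ref{lem:nondeg} is essentially \cite[Lemma 4.8]{NV18}, and Proposition \ref{prop:flat} is a pointwise form of the $L^2$ approximation theorem of \cite{NV17}. Measure bounds under pointwise square-summable flatness go back to Bishop--Jones \cite{BJ} and David--Toro \cite{DT}. The two derivative formulas in Lemma \ref{lem:entropy} are known in information theory, from Guo--Shamai--Verd\'u \cite{GSV} and Payar\'o--Palomar \cite{PP}, and in stochastic localization \cite{Eldan}. The expected trace of $\Sigma$ was interpreted as a dimension by Wu--Verd\'u \cite{WV}. The link between packings and lower densities in Lemma \ref{lem:density} is classical; see \cite{ST}. What we believe to be new is the use of entropy to prove the packing estimate, and the ellipsoid argument for rectifiability.

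None of these works is used as a black box. Besides basic real analysis and the first variation formula, we quote only four textbook facts of measure theory, stated at the start of Section \ref{sec:rect}. The smoothness theorem for targets without holomorphic spheres, \cite[Theorem 1.4]{GLW}, has a short proof that is independent of the stratification, and we do not revisit it.

\medskip
\noindent\textbf{Organization of this paper.}
Section \ref{sec:basic} collects the consequences of monotonicity. Section \ref{sec:flat} treats the symmetry improvement and the flatness of the strata. Sections \ref{sec:packing} and \ref{sec:rect}, which concern subsets of $\R^n$ only, contain the packing estimate and the rectifiability criterion. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\medskip
\noindent\textbf{Notation of this paper.}
Geodesic balls are written $B_r(x)$. Open and closed Euclidean balls are written $\B_r(x)$ and $\cB_r(x)$, and the center is omitted when it is $0$. Coordinate derivatives are denoted by $D$ or $\partial$. In Sections \ref{sec:basic}, \ref{sec:flat} and \ref{sec:proof}, the maps $u$ and $u_i$ are stationary $J$-holomorphic and belong to $H^1_\Lambda(M,N)$, and all constants may depend on $\Lambda$ and on the two manifolds. In Sections \ref{sec:packing} and \ref{sec:rect}, $C$ depends only on $n$. Always $0\le k\le n-1$.

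\section{Basic properties}\label{sec:basic}

\subsection{Monotonicity formula and radial energy}

Stationarity enters only through the following classical estimate.

\begin{proposition}[{\cite{Price}, \cite[Proposition 3.1]{Wang}}]
For $a\in M$ and $\rho=\dist_g(a,\cdot)$,
\begin{equation}\label{eq:mono}
\sup_{0<t\le10}\ t^{2-n}\int_{B_t(a)}|du|^2+\int_{B_{10}(a)}\rho^{2-n}|\partial_\rho u|^2\le C.
\end{equation}
\end{proposition}

\begin{proof}
Stationarity says that $\int_M\big(|du|^2\Div\xi-2\sum_\alpha\langle du(\nabla_{e_\alpha}\xi),du(e_\alpha)\rangle\big)=0$ for every vector field $\xi$, where $(e_\alpha)$ is an orthonormal frame. Take $\xi=\phi(\rho)\rho\nabla\rho$, use $\nabla(\rho\nabla\rho)=\mathrm{id}+O(\rho^2)$, and let $\phi$ tend to the indicator function of $[0,t]$. For almost every $t<10$ this gives
\[
\frac{d}{dt}\Big(e^{Ct}t^{2-n}\int_{B_t(a)}|du|^2\Big)\ge 2t^{2-n}\int_{\partial B_t(a)}|\partial_\rho u|^2 .
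\]
Integration in $t$ yields \eqref{eq:mono}.
\end{proof}

Fix finitely many points whose unit balls cover $M$. By a \emph{chart} we mean normal coordinates centered at one of these points. The sets $\cB_1$ of the charts cover $M$, and on $\cB_2$ the metric $g$ is comparable to the Euclidean one. In a chart all tangent spaces are identified with $\R^n$. For $a\in\cB_1$ and $s>0$ define the \emph{radial energy}
\[
W_u(a,s)=\int_{\B_2}\frac{s\,|Du(z)(z-a)|^2}{(s+|z-a|)^{n+1}}\,dz .
\]
It is continuous in $(a,s)$.

\begin{lemma}
For every $a\in\cB_1$,
\begin{equation}\label{eq:W}
\int_0^\infty W_u(a,t)\frac{dt}t\le C,\qquad\text{and}\qquad
W_u(a,s)\le\int_0^sW_u(a,t)\frac{dt}t\longrightarrow0\quad\text{as }s\to0.
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem the first integral equals $\frac1n\int_{\B_2}|z-a|^{-n}|Du(z)(z-a)|^2dz$. In the chart, $\rho$ is comparable to $|z-a|$ and $\rho\nabla\rho=z-a+O(|z-a|^2)$, uniformly in $a$. So the integrand is at most $C\rho^{2-n}|\partial_\rho u|^2+C\rho^{4-n}|du|^2$. Both terms have bounded integral by \eqref{eq:mono}, the second after summing over dyadic annuli. The other inequality holds because $W_u(a,t)/t$ is nonincreasing in $t$.
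\end{proof}

\subsection{Tangent maps}

For $v\in H^1_{\rm loc}(\R^n,N)$ let $\VV(v)=\{b\in\R^n:\partial_bv=0\}$. We use two elementary remarks.
\begin{enumerate}
\item[(S1)] Such a $v$ is $0$-symmetric if and only if $Dv(y)y=0$ almost everywhere. In that case it is symmetric with respect to $V$ if and only if $V\subset\VV(v)$.
\item[(S2)] If $\ell$-symmetric maps converge in $L^2$ on a ball about $0$, then by homogeneity they converge in $L^2_{\rm loc}(\R^n)$. The limit is $\ell$-symmetric with respect to any limit of their planes.
\end{enumerate}

\begin{lemma}\label{lem:blowup}
In a chart, let $x_i\in\cB_1$, $s_i\to0$ and $v_i(y)=u_i(x_i+s_iy)$. Along a subsequence, $v_i$ converges to some $v$ weakly in $H^1_{\rm loc}(\R^n)$ and strongly in $L^2_{\rm loc}(\R^n)$. Moreover:
\begin{enumerate}
\item[\rm(a)] the maps $(u_i)_{x_i,s_i}$ converge to $v$ in the same sense;
\item[\rm(b)] if $a_i\in\cB_1$, $b_i=(a_i-x_i)/s_i\to b$ and $W_{u_i}(a_i,s_i)\to0$, then $Dv(y)(y-b)=0$ for almost every $y\in\R^n$.
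\end{enumerate}
\end{lemma}

\begin{proof}
Both sequences of rescalings are bounded in $H^1_{\rm loc}$ by \eqref{eq:mono}, so Rellich's theorem applies. For (a), note that $(u_i)_{x_i,s_i}=v_i\circ\psi_i$, where $\psi_i(y)=(\exp_{x_i}(s_iy)-x_i)/s_i$ tends to the identity in $C^1_{\rm loc}$. For (b), a change of variables gives
\[
\int_{\B_{1/s_i}}\frac{|Dv_i(y)(y-b_i)|^2}{(1+|y-b_i|)^{n+1}}\,dy\le W_{u_i}(a_i,s_i)\to0,
\]
while $Dv_i(y)(y-b_i)$ converges weakly in $L^2_{\rm loc}$ to $Dv(y)(y-b)$.
\end{proof}

In particular, tangent maps exist at every point and can be computed in a chart.

\begin{lemma}\label{lem:tangent}
Every tangent map $v$ of $u$ at $x$ is $0$-symmetric, and $\VV(v)$ is $j_x$-invariant. Moreover $S^k(u)=S^{d_k}(u)$ and $S^k(u)=\bigcup_{i\ge1}S^k_{1/i}(u)$.
\end{lemma}

\begin{proof}
Let $v$ be the limit of $v_i=u(x+s_i\,\cdot)$. It is $0$-symmetric by \eqref{eq:W} and Lemma \ref{lem:blowup}(b) with $a_i=x$. Extend $J$ by zero on normal vectors, so that it is a continuous matrix-valued function on $N$. In the equation $Dv_i\,j(x+s_iy)=J(v_i)Dv_i$, the coefficients converge strongly and the derivatives weakly in $L^2_{\rm loc}$. Hence $Dv\,j_x=J(v)Dv$, and $\partial_bv=0$ implies $\partial_{j_xb}v=0$.

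By (S1), $x\in S^k(u)$ means that $\dim\VV(v)\le k$ for all tangent maps $v$ at $x$. These dimensions are even, so $S^k(u)=S^{d_k}(u)$.

If some tangent map at $x$ is $(k+1)$-symmetric, then $x$ lies in no $S^k_\e(u)$, by strong $L^2$ convergence. Conversely, suppose that $x$ lies in no $S^k_\e(u)$. Then $u$ is $(k+1,i^{-n-1})$-symmetric on $B_{s_i}(x)$ for some $s_i<1$. With the same homogeneous comparison map, it is $(k+1,1/i)$-symmetric on $B_{s_i/i}(x)$. By (S2), a tangent map obtained along the scales $s_i/i$ agrees with a $(k+1)$-symmetric map on the unit ball, and hence everywhere by homogeneity.
\end{proof}

\section{Quantitative symmetry and flatness}\label{sec:flat}

\subsection{Symmetry improvement}

The next lemma is the observation of \cite[Lemmas 3.6--3.8]{GLW}. We need it at all scales $s<1$, including those at which $j$ is far from constant.

\begin{lemma}\label{lem:improve}
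Let $k$ be odd. For every $\e>0$ there is $\delta>0$ such that, if $u$ is $(k,\delta)$-symmetric on $B_s(x)$ with $0<s<1$, then $u$ is $(k+1,\e)$-symmetric on $B_s(x)$. Consequently $S^k_{\e,r}(u)\subset S^{k-1}_{\delta,r}(u)$ for $0<r<1$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_i,x_i,s_i$ with $\delta=1/i$. Identify $T_{x_i}M$ with $(\R^n,j_0)=\mathbb C^m$ by a unitary frame and put $v_i=(u_i)_{x_i,s_i}$. On $\B_1$ we have $Dv_i\,j_i=J(v_i)Dv_i$, where the pulled-back structures $j_i$ are uniformly Lipschitz and $j_i(0)=j_0$. By \eqref{eq:mono} we may assume that $v_i\to v$ weakly in $H^1(\B_1)$ and strongly in $L^2(\B_1)$, and that $j_i\to j_\infty$ uniformly. Then $Dv\,j_\infty=J(v)Dv$ on $\B_1$.

By (S2), $v$ extends to a $k$-symmetric map, which lies in $H^1_{\rm loc}(\R^n)$ by homogeneity. Evaluating the equation at $\lambda y$ and using homogeneity, we get
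\[
Dv(y)\,j_\infty(\lambda y)=J(v(y))Dv(y)\qquad\text{for almost every }y\in\B_{1/\lambda}.
\]
Letting $\lambda\to0$ along a sequence gives $Dv\,j_0=J(v)Dv$. So $\VV(v)$ is $j_0$-invariant. Its dimension is even and at least $k$, hence at least $k+1$. Thus $v$ is $(k+1)$-symmetric, and $v_i\to v$ in $L^2(\B_1)$ is a contradiction.
\end{proof}

\subsection{Flatness of the quantitative strata}

Sections \ref{sec:packing} and \ref{sec:rect} use only the following property of the strata.

\begin{definition}
Let $E\subset\R^n$, let $I\subset(0,\infty)$ be an interval, and let $\omega:E\times I\to[0,\infty)$ be continuous. We call $E$ \emph{$(k,\omega)$-flat at the scales $I$} if for all $x\in E$ and $s\in I$ there is an affine $k$-plane $L_{x,s}$ such that
\begin{equation}\label{eq:flat}
\frac{\dist(a,L_{x,s})^2}{s^2}\le\Big(1+\frac{|a-x|}s\Big)^{n+1}\omega(a,s)\qquad\text{for all }a\in E.
\end{equation}
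\end{definition}

Note that $\omega$ is evaluated at $a$, not at $x$, and that flatness passes to subsets.

\begin{proposition}\label{prop:flat}
For every $\e>0$ there are $\delta\in(0,1)$ and $C_\e$ such that, in each chart and for $0<r<\delta$, the closure of $S^k_{\e,r}(u)\cap\cB_1$ is $(k,C_\e W_u)$-flat at the scales $[r/\delta,1]$.
\end{proposition}

For the proof we need a lower bound on directional energies.

\begin{lemma}\label{lem:nondeg}
For every $\e>0$ there is $\delta\in(0,1)$ such that, if $x\in S^k_{\e,r}(u)\cap\cB_1$ and $r/\delta\le s\le1$, then
\begin{equation}\label{eq:nondeg}
s^{2-n}\sum_{\alpha=1}^{k+1}\int_{\B_s(x)}|\partial_{e_\alpha}u|^2\,dz\ge\delta
\qquad\text{for all orthonormal }e_1,\dots,e_{k+1}\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, in one of the charts, there are counterexamples $u_i,x_i,r_i,s_i,(e^i_\alpha)$ with $\delta=i^{-2n}$ and $i\to\infty$. We may assume that $e^i_\alpha\to e_\alpha$. By \eqref{eq:W} there is $t_i\in[s_i/i^2,s_i/i]$ with $W_{u_i}(x_i,t_i)\le C/\log i$. By Lemma \ref{lem:blowup}(b), a subsequence of $v_i=u_i(x_i+t_i\,\cdot)$ converges to a $0$-symmetric map $v$. Since
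\[
\sum_\alpha\int_{\B_i}|\partial_{e^i_\alpha}v_i|^2\le(s_i/t_i)^{n-2}\,i^{-2n}\le i^{-4},
\]
all $e_\alpha$ lie in $\VV(v)$, so $v$ is $(k+1)$-symmetric. By Lemma \ref{lem:blowup}(a), $u_i$ is $(k+1,\e)$-symmetric on $B_{t_i}(x_i)$ for large $i$. As $r_i\le t_i<1$, this contradicts $x_i\in S^k_{\e,r_i}(u_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Take $\delta$ from Lemma \ref{lem:nondeg}. By continuity, \eqref{eq:nondeg} holds for all $x$ in the closure and all $s\in[r/\delta,1]$. Fix such $x$ and $s$. The function
\[
Q(a)=s^{-n}\int_{\B_s(x)}|Du(z)(z-a)|^2\,dz,\qquad a\in\R^n,
\]
is a nonnegative quadratic polynomial. So it has a minimum point $a_0$, and
\[
Q(a)=Q(a_0)+s^{-2}\langle G(a-a_0),a-a_0\rangle,\qquad G=s^{2-n}\int_{\B_s(x)}Du^{T}Du\,dz .
\]
By \eqref{eq:nondeg}, the $k+1$ smallest eigenvalues of $G\ge0$ have sum at least $\delta$. Hence all but the $k$ smallest are at least $\delta/n$. Let $L_{x,s}$ be the plane through $a_0$ spanned by orthonormal eigenvectors for the $k$ smallest eigenvalues. Then
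\[
s^{-2}\dist(a,L_{x,s})^2\le (n/\delta)\,Q(a).
\]
For $z\in\B_s(x)\subset\B_2$ we have $s+|z-a|\le2s(1+|a-x|/s)$. Therefore
$Q(a)\le2^{n+1}(1+|a-x|/s)^{n+1}W_u(a,s)$ for $a\in\cB_1$, and \eqref{eq:flat} holds with $\omega=2^{n+1}n\delta^{-1}W_u$.
\end{proof}

\section{Entropy and the packing estimate}\label{sec:packing}

This section is devoted to the following theorem, in which $A$ need not be small.

\begin{theorem}[Packing estimate]\label{thm:packing}
Let $\B_{r_i}(x_i)$ be finitely many disjoint balls contained in a ball of radius $R$, and let $r=\min_ir_i$. Suppose that the set of centers is $(k,\omega)$-flat at the scales $[r,R]$, and that $\int_r^R\omega(x_i,s)\frac{ds}s\le A$ for every $i$. Then
\[
\sum_ir_i^k\le e^{C(1+A)}R^k .
\]
\end{theorem}

\subsection{An entropy inequality}

Let $x_i\in\R^n$ be finitely many distinct points, with weights $p_i>0$ of sum $1$. For $y\in\R^n$ and $s>0$ put
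\begin{gather*}
f_i(y,s)=p_i\,(2\pi s^2)^{-n/2}e^{-|y-x_i|^2/(2s^2)},\qquad f=\sum_if_i,\qquad q_i=\frac{f_i}f,\\
\bar x=\sum_iq_ix_i,\qquad \Sigma=s^{-2}\sum_iq_i\,(x_i-\bar x)\otimes(x_i-\bar x).
\end{gather*}
Let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be the eigenvalues of $\Sigma(y,s)$, and set
\[
\DD(y,s)=\sum_{\alpha=1}^n\min\{1,2\lambda_\alpha\}.
\]
One may think of $\DD$ as the dimension of the configuration seen from $y$ at scale $s$. If $\gamma$ is the standard Gaussian measure on $\R^n$, then for every Borel function $\Phi\ge0$
\begin{equation}\label{eq:mixture}
\int\Phi(y) f(y,s)\,dy=\sum_ip_i\int\Phi(x_i+sz)\,d\gamma(z).
\end{equation}
At the point $y=x_i+sz$ we have
\begin{equation}\label{eq:ratio}
\frac{q_l}{q_i}=\frac{p_l}{p_i}\exp\Big(-\frac{|x_l-x_i|^2}{2s^2}+\frac{(x_l-x_i)\cdot z}s\Big).
\end{equation}
Since the mean minimizes the mean squared distance, for every orthogonal projection $\Pi$ and every $c\in\R^n$,
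\begin{equation}\label{eq:variance}
\tr(\Pi\Sigma)\le s^{-2}\sum_lq_l\,|\Pi(x_l-c)|^2 .
\end{equation}

\begin{lemma}\label{lem:entropy}
With this notation,
\[
\sum_ip_i\log\frac1{p_i}\le\int_0^\infty\!\!\int\DD f\,dy\,\frac{ds}s
=\sum_ip_i\int_0^\infty\!\!\int\DD(x_i+sz,s)\,d\gamma(z)\,\frac{ds}s .
\]
\end{lemma}

\begin{proof}
Direct differentiation gives $\nabla q_i=s^{-2}q_i(x_i-\bar x)$, and hence $D\bar x=\Sigma$. The functions $f$ and $fq_i$ solve $\partial_s=s\Delta$, so $f\,(\partial_s-s\Delta)q_i=2s\nabla f\cdot\nabla q_i$. For a smooth function $\Psi$ of $q=(q_i)$, the chain rule then gives
\begin{equation}\label{eq:chain}
(\partial_s-s\Delta)\big(f\,\Psi(q)\big)=-sf\sum_{\alpha=1}^nD^2\Psi(q)(\partial_\alpha q,\partial_\alpha q).
\end{equation}
For $\Psi=-\sum_iq_i\log q_i$, the right side is $sf\sum_i|\nabla q_i|^2/q_i=s^{-1}f\tr\Sigma$. For $\Psi=\sum_iq_i|x_i|^2-|\sum_iq_ix_i|^2=s^2\tr\Sigma$, it is $2sf|D\bar x|^2=2sf\tr\Sigma^2$. In both cases $f\Psi(q)$ and its derivatives have Gaussian decay in $y$, locally uniformly in $s$, so we may integrate \eqref{eq:chain} over $\R^n$. With
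\[
H(s)=-\int f\sum_iq_i\log q_i\,dy,\qquad T(s)=\int f\tr\Sigma\,dy,
\]
we obtain $sH'=T$ and $(s^2T)'=2s\int f\tr\Sigma^2\,dy$. Since $2\lambda-\lambda^2\le\min\{1,2\lambda\}$, it follows that
\begin{equation}\label{eq:key}
s\frac d{ds}\Big(H-\frac T2\Big)=\int\tr(2\Sigma-\Sigma^2)\,f\,dy\le\int\DD f\,dy .
\end{equation}

By \eqref{eq:ratio}, $q_l(x_i+sz,s)$ tends to $p_l$ as $s\to\infty$, and to $\delta_{il}$ as $s\to0$. By \eqref{eq:mixture} and bounded convergence, $H(\infty)=\sum_ip_i\log(1/p_i)$ and $H(0+)=0$. Also $T(s)=O(s^{-2})$ as $s\to\infty$. Finally $\liminf_{s\to0}T(s)=0$, because $T=sH'\ge0$ and $H$ is bounded. Integrating \eqref{eq:key} against $ds/s$ proves the inequality, and the equality is \eqref{eq:mixture}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:packing}}

\begin{proof}
Let $\Theta$ be the supremum, over all balls $\B_\rho(y)$, of
\[
\rho^{-k}\sum\big\{r_i^k:\ \B_{r_i}(x_i)\subset\B_\rho(y)\big\}.
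\]
Then $\Theta\ge1$, and it suffices to show that $\log\Theta\le C(1+A)$. Each of the finitely many nonempty subfamilies has a smallest enclosing ball, of radius at most $R$. So the supremum is attained by a ball of radius at most $R$. Discard the balls not contained in it, and rescale it to $\B_1$. The hypotheses now hold with $R=1$, and
\begin{equation}\label{eq:maximal}
\sum_ir_i^k=\Theta,\qquad \sum\big\{r_i^k:\ \B_{r_i}(x_i)\subset\B_\rho(y)\big\}\le\Theta\rho^k\quad\text{for all }y,\rho.
\end{equation}
Lemma \ref{lem:entropy} with $p_i=r_i^k/\Theta$ reads
\begin{equation}\label{eq:entropy}
\log\Theta+k\sum_ip_i\log\frac1{r_i}\le\sum_ip_i\int_0^\infty\!\!\int\DD(x_i+sz,s)\,d\gamma(z)\,\frac{ds}s .
\end{equation}
We split the $i$-th integral at $s=r_i$ and $s=1$.

\smallskip
\emph{The scales $s>1$.} By \eqref{eq:variance} with $\Pi=\mathrm{id}$ and $c=0$, we have $\DD\le2\tr\Sigma\le2s^{-2}$. These scales contribute at most $1$ to \eqref{eq:entropy}.

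\smallskip
\emph{The scales $r_i\le s\le1$.} Here we use $\DD\le k+2\beta$, where $\beta=\lambda_{k+1}+\dots+\lambda_n$. Recall that $\beta$ is the minimum of $\tr(\Pi\Sigma)$ over all orthogonal projections $\Pi$ of rank $n-k$. Given $y\in\R^n$ and $s\in[r,1]$, let $x_*$ be a center nearest to $y$. Then $|x_l-x_*|\le2|x_l-y|$ for all $l$. By \eqref{eq:variance} and \eqref{eq:flat},
\[
\beta(y,s)\le\sum_lq_l\,\frac{\dist(x_l,L_{x_*,s})^2}{s^2}\le\sum_lq_l\Big(1+\frac{2|x_l-y|}s\Big)^{n+1}\omega(x_l,s).
\]
Multiply by $f$ and integrate in $y$. Since $fq_l=f_l$,
\[
\int\beta f\,dy\le\sum_lp_l\,\omega(x_l,s)\int(1+2|z|)^{n+1}d\gamma(z)=C\sum_lp_l\,\omega(x_l,s).
\]
By \eqref{eq:mixture}, these scales contribute at most
\[
k\sum_ip_i\log\frac1{r_i}+2\int_r^1\!\!\int\beta f\,dy\,\frac{ds}s\le k\sum_ip_i\log\frac1{r_i}+CA .
\]

\smallskip
\emph{The scales $s<r_i$.} Here we use disjointness. Fix $i$ and $z$, let $y=x_i+sz$, and put $t_l=|x_l-x_i|$. By \eqref{eq:ratio} and $t_l|z|/s\le t_l^2/(4s^2)+|z|^2$, we have $q_l\le(r_l/r_i)^ke^{|z|^2}e^{-t_l^2/(4s^2)}$. So \eqref{eq:variance} with $c=x_i$ gives
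\[
\tr\Sigma\le e^{|z|^2}\sum_{l\ne i}\frac{r_l^k}{r_i^k}\,\frac{t_l^2}{s^2}\,e^{-t_l^2/(4s^2)}
\le Ce^{|z|^2}\sum_{l\ne i}\frac{r_l^k}{r_i^k}\Big(\frac s{t_l}\Big)^{2n}.
\]
For $l\neq i$ we have $t_l\ge r_i+r_l$. For each integer $\ell\ge0$, the balls with $2^\ell r_i\le t_l<2^{\ell+1}r_i$ therefore lie in $\B_{2^{\ell+2}r_i}(x_i)$. By \eqref{eq:maximal}, the sum of $(r_l/r_i)^k$ over these balls is at most $2^{(\ell+2)k}\Theta$. Summing over $\ell$, we find
\[
2\tr\Sigma\le\kappa\,(s/r_i)^{2n},\qquad\text{where }\kappa=C\Theta e^{|z|^2}\ge1 .
\]
As $\DD\le n\min\{1,2\tr\Sigma\}$, we conclude that
\[
\int_0^{r_i}\DD(x_i+sz,s)\frac{ds}s\le n\int_0^1\min\{1,\kappa t^{2n}\}\frac{dt}t=\frac{1+\log\kappa}2 .
\]
After integration in $z$, these scales contribute at most $\frac12\log\Theta+C$.

\smallskip
Insert the three bounds into \eqref{eq:entropy}. The terms $k\sum_ip_i\log(1/r_i)$ cancel, and what remains is $\log\Theta\le\frac12\log\Theta+C(1+A)$.
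\end{proof}

\begin{corollary}\label{cor:cover}
Let $0<\sigma\le\rho$. Suppose that $E$ is $(k,\omega)$-flat at the scales $[\sigma,2\rho]$, with $\int_\sigma^{2\rho}\omega(a,s)\frac{ds}s\le A$ for all $a\in E$. Then each set $E\cap\B_\rho(y)$ is covered by at most $e^{C(1+A)}(\rho/\sigma)^k$ balls of radius $2\sigma$. If the hypothesis holds for all $\sigma\in(0,\rho]$, then $\HH^k(E\cap\B_\rho(y))\le e^{C(1+A)}\rho^k$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:packing}, with $R=2\rho$, to a maximal disjoint family of balls of radius $\sigma$ centered in $E\cap\B_\rho(y)$. The doubled balls cover this set. For the last claim let $\sigma\to0$.
\end{proof}

\section{A rectifiability criterion}\label{sec:rect}

We recall four standard facts. Here $\mu$ is a finite Borel measure on $\R^n$, $G$ is a Borel set, and $F$ is a compact set with $\HH^k(F)<\infty$.
\begin{enumerate}
\item[(G1)] If a family of closed balls contains arbitrarily small balls centered at each point of $G$, then countably many disjoint balls of the family cover $\mu$-almost all of $G$ \cite[Theorem 2.8]{Mattila}.
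\item[(G2)] For $\mu$-almost every $x\in G$, $\mu(G\cap\cB_s(x))/\mu(\cB_s(x))\to1$ as $s\to0$ \cite[Corollary 2.14]{Mattila}.
\item[(G3)] For $\HH^k$-almost every $x\in F$, $\limsup_{s\to0}s^{-k}\HH^k(F\cap\cB_s(x))>0$ \cite[Theorem 6.2]{Mattila}.
\item[(G4)] If $F$ is countably $k$-rectifiable, then for $\HH^k$-almost every $x\in F$ there is a $k$-plane $V_x$ such that the restriction of $\HH^k$ to $(F-x)/s$ converges weakly, as $s\to0$, to its restriction to $V_x$ \cite[Theorem 11.6]{Simon}.
\end{enumerate}
The last one is needed only in Section \ref{sec:proof}. The result of this section is the following.

\begin{theorem}\label{thm:rect}
Let $k\ge1$, and let $F\subset\R^n$ be compact and $(k,\omega)$-flat at the scales $(0,1]$. Suppose that
\begin{equation}\label{eq:uniform}
\lim_{s\to0}\ \sup_{a\in F}\Big(\omega(a,s)+\int_0^s\omega(a,t)\frac{dt}t\Big)=0 .
\end{equation}
Then $F$ is countably $k$-rectifiable.
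\end{theorem}

We first compare upper and lower densities. An \emph{ellipsoid} is a set $\EE=T^{-1}(\cB_1)$ with $T\in GL(n,\R)$. It is \emph{rational} if $T$ can be chosen with rational entries.

\begin{lemma}\label{lem:density}
There is $C_0=C_0(n)$ with the following property. If $F$ is as in Theorem \ref{thm:rect}, $\mu$ is a finite Borel measure carried by $F$, and $\EE$ is any ellipsoid, then
\begin{equation}\label{eq:density}
\limsup_{s\to0}\frac{\mu(x+s\EE)}{s^k}\le C_0\liminf_{s\to0}\frac{\mu(x+s\EE)}{s^k}\qquad\text{for $\mu$-almost every }x.
\end{equation}
\end{lemma}

\begin{proof}
The set $T(F)$ satisfies \eqref{eq:flat} with the planes $T(L_{x,s})$, once $\omega$ is multiplied by a constant depending on $T$. This does not affect \eqref{eq:uniform}. Replacing $F$ and $\mu$ by their images, we may assume that $\EE=\cB_1$.

Let $\rho$ be so small that $\int_0^{2\rho}\omega(a,t)\frac{dt}t\le1$ on $F$. Apply Theorem \ref{thm:packing} with $A=1$ and $R=2\rho$ to finite subfamilies. We obtain $C_0=C_0(n)$ such that
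\begin{equation}\label{eq:smallpack}
\sum_ir_i^k\le C_0\rho^k
\end{equation}
for all disjoint balls $\cB_{r_i}(x_i)$ with $r_i<\rho$ and with centers in a set $F\cap\cB_\rho(x)$.

If \eqref{eq:density} fails, then for some rational $\tau>0$ the Borel set $G$ of points of $F$ at which
\[
\liminf_{s\to0}s^{-k}\mu(\cB_s(x))<\tau\qquad\text{and}\qquad\limsup_{s\to0}s^{-k}\mu(\cB_s(x))>C_0\tau
\]
has positive measure. By (G2) there are $x\in G$ and arbitrarily small $\rho$ with $\mu(G\cap\cB_\rho(x))>C_0\tau\rho^k$. By (G1), almost all of $G\cap\cB_\rho(x)$ is covered by disjoint balls $\cB_{r_i}(x_i)$ centered in this set, with $r_i<\rho$ and $\mu(\cB_{r_i}(x_i))<\tau r_i^k$. Thus $C_0\tau\rho^k<\tau\sum_ir_i^k$, contrary to \eqref{eq:smallpack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Let $\mu$ be the restriction of $\HH^k$ to $F$. By Corollary \ref{cor:cover},
\begin{equation}\label{eq:upper}
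\mu(\B_\rho(y))\le C\rho^k\qquad\text{for all $y$ and all small }\rho,
\end{equation}
so $\mu$ is finite. By (G3) and Lemma \ref{lem:density}, at $\mu$-almost every $x\in F$ the inequality \eqref{eq:density} holds for all rational ellipsoids, and
\[
c:=\liminf_{s\to0}s^{-k}\mu(\cB_s(x))>0 .
\]
Fix such an $x$. Put $F_s=(F-x)/s$, and let $V_s$ be the linear $k$-plane parallel to $L_{x,s}$. By \eqref{eq:flat} and \eqref{eq:uniform}, all points of $F\cap\cB_{2s}(x)$, including $x$, are within $o(s)$ of $L_{x,s}$. Hence
\begin{equation}\label{eq:close}
\sup\big\{\dist(y,V_s):\ y\in F_s\cap\cB_2\big\}\to0\qquad\text{as }s\to0 .
\end{equation}

We claim that $V_s$ converges as $s\to0$. If not, it has two limit points $V\ne V'$. Choose a unit vector $e$ orthogonal to $V$ but not to $V'$. For $\eta\in(0,1)$, take a rational ellipsoid $\EE$ so close to $\{|y|^2+\eta^{-2}(y\cdot e)^2\le3\}$ that
\[
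\cB_1\cap\{|y\cdot e|\le\eta\}\subset\EE\subset\cB_2\cap\{|y\cdot e|\le2\eta\}.
\]
Along scales with $V_s\to V$, \eqref{eq:close} shows that eventually $F_s\cap\cB_1\subset\EE$. So the upper limit in \eqref{eq:density} is at least $c$.

Along scales with $V_s\to V'$, the set $F_s\cap\EE$ eventually lies within distance $\eta$ of
\[
\{y\in V':\ |y|\le3,\ |y\cdot e|\le3\eta\}.
\]
Because $e$ is not orthogonal to $V'$, this is a slab in $V'$ of width $O(\eta)$. Its $\eta$-neighborhood is covered by $C'\eta^{1-k}$ balls of radius $2\eta$, where $C'$ depends on $e$ and $V'$ but not on $\eta$. By \eqref{eq:upper}, the lower limit in \eqref{eq:density} is at most $CC'\eta$. Therefore $c\le C_0CC'\eta$ for every $\eta\in(0,1)$, which is absurd. This proves the claim.

Let $V$ be the limit of $V_s$. Taking $s=|a-x|$ in \eqref{eq:close}, we get $\dist(a-x,V)=o(|a-x|)$ as $a\to x$ in $F$. Let $P$ range over a countable dense set of orthogonal projections of rank $k$, and $\ell$ over the positive integers. We have shown that almost every point of $F$ belongs to one of the sets
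\[
F_{P,\ell}=\big\{x\in F:\ |a-x|\le2|P(a-x)|\ \text{ for all }a\in F\cap\B_{1/\ell}(x)\big\}.
\]
On any subset of $F_{P,\ell}$ of diameter less than $1/\ell$, the projection $P$ has a $2$-Lipschitz inverse. Hence $F$ is countably $k$-rectifiable.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k$ is odd, Lemma \ref{lem:improve} gives the inclusion in (i), and with it $S^k_\e(u)\subset S^{k-1}_{\delta_\e}(u)$. Lemma \ref{lem:tangent} gives $S^k(u)=S^{k-1}(u)$. So all assertions for odd $k$ follow from those for $k-1$, and we assume from now on that $k=d_k$ is even.

Take $\delta$ and $\omega=C_\e W_u$ from Proposition \ref{prop:flat}. By \eqref{eq:W} we have $\int_0^1\omega(a,s)\frac{ds}s\le A$ for all $a\in\cB_1$, where $A$ depends only on $\e$, $\Lambda$ and the manifolds.

\smallskip
\emph{Volume estimates.} For $r>\delta/2$ the bound in (i) holds because $M$ has finite volume. For $r\le\delta/2$, apply Corollary \ref{cor:cover} in each chart, with $\sigma=r/\delta$ and $\rho=1/2$. It shows that $S^k_{\e,r}(u)$ is covered by $C_\e r^{-k}$ geodesic balls of radius $C_\e r$. Hence $\vol_g(T_r(S^k_{\e,r}(u)))\le C_\e r^{n-k}$. Since $S^k_\e(u)\subset S^k_{\e,r}(u)$, this proves (i).

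\smallskip
\emph{Hausdorff measure.} Fix a chart, and let $E$ be the closure of $S^k_\e(u)\cap\cB_1$. It is $(k,\omega)$-flat at the scales $(0,1]$. By Corollary \ref{cor:cover}, $\HH^k(E\cap\B_\rho(y))\le C_\e\rho^k$ for $\rho\le1/2$. In particular $\HH^k(E)\le C_\e$, so the bound holds for all $\rho>0$. Summing over the charts gives the measure estimate in (ii). If $k=0$, then $S^0_\e(u)$ is finite, and the rest of (ii) follows from Lemma \ref{lem:tangent} with $V_x=\{0\}$. Assume therefore that $k>0$.

\smallskip
\emph{Rectifiability.} By \eqref{eq:W}, the Borel functions $a\mapsto\int_0^sW_u(a,t)\frac{dt}t$ decrease to $0$ as $s\downarrow0$, and they dominate $W_u(a,s)$. By Egorov's theorem, $\HH^k$-almost all of $E$ is covered by countably many compact sets $F\subset E$ on which \eqref{eq:uniform} holds. Each of them is countably $k$-rectifiable by Theorem \ref{thm:rect}. Hence so are $S^k_\e(u)$ and $S^k(u)=\bigcup_iS^k_{1/i}(u)$.

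\smallskip
\emph{The plane of symmetry.} As the chart and $\e=1/i$ vary, these countably many sets $F$ cover almost all of $S^k(u)$. So it suffices to consider a point $x\in F\cap S^k(u)$ at which $F$ has a plane $V_x$ as in (G4). Let $v$ be a tangent map of $u$ at $x$, obtained along scales $s_i\to0$, and let $b\in V_x$. By (G4) there are $a_i\in F$ with $(a_i-x)/s_i\to b$, and $W_u(a_i,s_i)\to0$ by \eqref{eq:uniform}. Lemma \ref{lem:blowup}(b) gives $Dv(y)(y-b)=0$ almost everywhere. Since also $Dv(y)y=0$, we get $\partial_bv=0$.

Thus $V_x\subset\VV(v)$. On the other hand $\dim\VV(v)\le k$, because $x\in S^k(u)$. Therefore $\VV(v)=V_x$ for every tangent map $v$ at $x$. By (S1), $V_x$ is the only $k$-plane of symmetry of each of these maps, and it is $j_x$-invariant by Lemma \ref{lem:tangent}.
\end{proof}

\begin{remark}
The equation $du\circ j=J(u)\circ du$ was used only to show that the spaces $\VV(v)$ are complex, in Lemmas \ref{lem:tangent} and \ref{lem:improve}. Everything else follows from \eqref{eq:mono}, for $k$ of either parity. For any map satisfying \eqref{eq:mono}, the same proof therefore gives the volume and measure estimates, the rectifiability and the uniqueness of the plane of symmetry, with $k$ in place of $d_k$. For stationary harmonic maps between closed manifolds this is the stratification theorem of \cite{NV17}.
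\end{remark}

\end{document}
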